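# Sharp volume bounds for simplicial dispersions, with applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\delta$-th moment of the volume of a $k$-simplex with independent, identically distributed vertices is a measure of dispersion. For $\delta=2$ it is the extended generalised variance of Pronzato, Wynn and Zhigljavsky. We prove that, for all $k\le d$ and all $\delta\ge 4/3$, this moment is at most $k!/(k+1)^k$ times the $\delta$-th power of the $k$-th intrinsic volume of the convex hull of the support. Equal weights on the vertices of a simplex attain the bound. The case $k=d$, $\delta=2$ is equivalent to Barthe's theorem on the outer volume ratio. To go below $\delta=2$ we show that, for one-sided exponential functions, the entropy term in the reverse Brascamp–Lieb inequality can be given the weight $3/4$ in place of $1/2$. In high dimension the bound is false for every $\delta<1$, and its centrally symmetric analogue is false for every $\delta<2$. Its validity at $\delta=1$, which is left open, is shown to be equivalent to the Oja depth conjecture. Applications to minimum-volume ellipsoids and saturated designs are given.

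## 1. Introduction

A distribution on an interval of length $\ell$ has variance at most $\ell^2/4$ and Gini mean difference at most $\ell/2$. Both bounds are attained by placing half of the mass at each end. In several dimensions, Wilks (1932) and Oja (1983) replaced the variance and the mean difference by moments of the volume of a random simplex. The natural substitute for $\ell$ is then the volume of the convex hull of the support, and the natural candidate for the most dispersed distribution puts equal weights on the vertices of a simplex.

Pronzato, Wynn and Zhigljavsky (2017) consider the family of functionals obtained from the $\delta$-th power of the volume of a $k$-simplex, and study the measures that maximise them when $\delta=2$. For that exponent the functional depends only on the covariance matrix. When moreover $k=d$, the maximisation is dual to the construction of a minimum-volume ellipsoid, and the optimality of the simplex follows from a theorem of Barthe (1998). Larger exponents follow at once. Smaller exponents give strictly stronger statements, for which covariance matrices and ellipsoids no longer suffice. The exponent $\delta=1$ leads to the Oja depth conjecture of Chen et al. (2013), which Mustafa, Tiwary and Werner (2014) proved in the plane.

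Our main result (Section 3.1) is that the simplex is optimal for all $\delta\ge4/3$, in every dimension and for every $k$. It comes from a new lower bound on the volume of a convex hull (Section 3.2). The classical argument applies the reverse Brascamp–Lieb inequality to an exponential function on a cone. We apply it to the convolution of this function with itself. Each value of the convolution is bounded below through the volume of a zonotope. This volume involves first powers of determinants, whereas the classical argument sees only their squares.

The least exponent for which the simplex is optimal in all dimensions turns out to lie in $[1,4/3]$ (Section 3.3). We do not determine it, but we show that it equals $1$ exactly when the Oja depth conjecture is true. Section 4 gives consequences for maximum-diversity measures and optimal designs, among them a strengthening of Barthe's theorem.

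## 2. Dispersion and volume

### 2.1. Simplicial dispersions

Let $K\subset\mathbb R^d$ be compact and convex, and let $\mu$ be a probability measure on $K$. For $1\le k\le d$, write $\mathscr V_k(x_0,\dots,x_k)$ for the $k$-dimensional volume of the simplex with vertices $x_0,\dots,x_k$. For $\delta>0$, put
$$
\phi_{k,\delta}(\mu)=\mathsf E\{\mathscr V_k^{\delta}(X_0,\dots,X_k)\},\qquad X_0,\dots,X_k\ \text{i.i.d. with law }\mu .
$$
By Theorem 3.1 of Pronzato, Wynn and Zhigljavsky (2017),
$$
\phi_{k,2}(\mu)=\frac{k+1}{k!}\,\mathcal E_k(V_\mu), \tag{2.1}
$$
where $\mathcal E_k(V_\mu)$ is the $k$-th elementary symmetric function of the eigenvalues of the covariance matrix $V_\mu$.

We measure the $k$-dimensional size of $K$ by its $k$-th intrinsic volume, given by Kubota's formula
$$
v_k(K)=\alpha_{d,k}\int \mathrm{vol}_k(K|E)\,\mathrm dE . \tag{2.2}
$$
Here $K|E$ is the orthogonal projection of $K$ on a uniformly distributed $k$-dimensional subspace $E$. The constant $\alpha_{d,k}$ is such that $v_k=\mathrm{vol}_k$ on convex sets of dimension at most $k$. The functional $v_k$ is increasing under inclusion, $v_d$ is the volume, and $v_k$ of a $(k+1)$-dimensional convex set is half its surface area; see Schneider (2014, Chapters 4 and 5).

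Suppose that $K$ is a $k$-simplex and that $\mu$ is uniform on its vertices. The random simplex then equals $K$ with probability
$$
c_k=\frac{(k+1)!}{(k+1)^{k+1}}=\frac{k!}{(k+1)^k}=\prod_{i=1}^k\Big(1+\frac1i\Big)^{-i}>e^{-k},
$$
and is degenerate otherwise. Hence $\phi_{k,\delta}(\mu)=c_k\,v_k(K)^\delta$ for every $\delta>0$.

### 2.2. Earlier bounds and the reverse Brascamp–Lieb inequality

For $k=1$ and $\delta=2$, sharp geometric bounds are discussed by Lim and McCann (2022). For $k=d$ and $\delta=1$, the continuous upper bound theorem of Wagner and Welzl (2001) gives
$$
\phi_{d,1}(\mu)\le 2^{-d}\,\mathrm{vol}(K); \tag{2.3}
$$
see Bonnet, Kabluchko and Turchi (2021, Appendix). The constant $2^{-d}$ exceeds $c_d$ by an exponential factor.

Requiring $\mu$ to be uniform on $K$ leads to a different question, Sylvester's problem; see Groemer (1973), and OpenAI (2026) for the maximum when $\delta=2$. In this paper $\mu$ is arbitrary.

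The sharp bound for $k=d$ and $\delta=2$ comes from the following result, used in the way proposed by Ball (1991). It is the rank-one case of Theorem 1 of Barthe (1998).

**Theorem 2.1 (Barthe).** *Let $x_1,\dots,x_n$ be nonzero vectors spanning $\mathbb R^m$, and let $p_1,\dots,p_n>0$ have sum $m$. Suppose that $D\ge0$ satisfies*
$$
\det\Big(\sum_j p_j\theta_j\,x_jx_j^\top\Big)\ge D\prod_j\theta_j^{p_j}\qquad\text{for all }\theta\in(0,\infty)^n .
$$
*Let $f\ge0$ be integrable on $\mathbb R$, and let $h\ge0$ be measurable on $\mathbb R^m$, with*
$$
h\Big(\sum_jp_j\theta_jx_j\Big)\ge\prod_j f(\theta_j)^{p_j}\qquad\text{for all }\theta\in\mathbb R^n .
$$
*Then $\int h\ge\sqrt D\,(\int f)^m$.*

## 3. Moments of order below two

### 3.1. Maximum moment of the $k$-simplex volume

**Theorem 3.1.** *Let $1\le k\le d$ and $\delta\ge4/3$. For every compact convex set $K\subset\mathbb R^d$ and every probability measure $\mu$ on $K$,*
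$$
\phi_{k,\delta}(\mu)\le\frac{k!}{(k+1)^k}\;v_k(K)^\delta . \tag{3.1}
$$
*Equality holds when $K$ is a $k$-simplex and $\mu$ is uniform on its vertices. If $\delta>4/3$ and $v_k(K)>0$, this is the only case of equality.*

We deduce this from a version in which one vertex is fixed at the origin. That version is proved in Section 3.2.

**Theorem 3.2.** *Let $P\subset\mathbb R^m$ be a compact convex set containing $0$, and let $Y_1,\dots,Y_m$ be i.i.d. random vectors with values in $P$. Then*
$$
\mathsf E\,|\det(Y_1,\dots,Y_m)|^{4/3}\le\frac{m!}{m^m}\,\big[m!\,\mathrm{vol}(P)\big]^{4/3}. \tag{3.2}
$$

***Proof of Theorem 3.1.*** First take $k=d$ and $\delta=4/3$. Put $m=d+1$, let $Y_{i+1}=(1,X_i)\in\mathbb R^{m}$, and let $P$ be the pyramid with apex $0$ and base $\{1\}\times K$. Then
$$
|\det(Y_1,\dots,Y_m)|=d!\,\mathscr V_d(X_0,\dots,X_d),\qquad m!\,\mathrm{vol}_m(P)=d!\,\mathrm{vol}_d(K),
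$$
and (3.2) becomes (3.1).

Next take $k<d$ and $\delta=4/3$, and let $S$ be the random simplex. For each $k$-dimensional subspace $E$, the simplex $S|E$ has i.i.d. vertices in $K|E$, so the case just proved applies to it. By (2.2) and Minkowski's integral inequality,
$$
\|v_k(S)\|_{4/3}\le\alpha_{d,k}\int\|\mathrm{vol}_k(S|E)\|_{4/3}\,\mathrm dE
\le c_k^{3/4}\,\alpha_{d,k}\int\mathrm{vol}_k(K|E)\,\mathrm dE=c_k^{3/4}\,v_k(K).
$$

Finally take $\delta>4/3$. Since $v_k(S)\le v_k(K)$,
$$
\mathsf E\{v_k(S)^\delta\}\le v_k(K)^{\delta-4/3}\,\mathsf E\{v_k(S)^{4/3}\}\le c_k\,v_k(K)^\delta . \tag{3.3}
$$

Suppose that equality holds throughout (3.3) and that $v_k(K)>0$. Then $v_k(S)\in\{0,v_k(K)\}$ almost surely, and the second value has probability $c_k$. In particular, $K$ contains a $k$-simplex $S_0$ with $v_k(S_0)=v_k(K)$.

We claim that $K=S_0$. Otherwise, take $z\in K\setminus S_0$ and let $S_1$ be the convex hull of $S_0$ and $z$.

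- If $z$ is in the affine hull of $S_0$, then $S_1$ has larger $k$-dimensional volume than $S_0$.
- If not, $S_1$ is a $(k+1)$-simplex. Its facet $S_0$ has smaller area than the other facets together, so that $v_k(S_1)>v_k(S_0)$.

Both cases contradict $v_k(S_1)\le v_k(K)$.

By the same argument, $v_k(S)=v_k(K)$ holds only when $S=K$. Writing $a_0,\dots,a_k$ for the vertices of $K$, we get $(k+1)!\prod_i\mu(\{a_i\})=c_k$. The equality case of the arithmetic–geometric mean inequality gives $\mu(\{a_i\})=1/(k+1)$ for all $i$. $\square$

### 3.2. An entropy bound for the volume of a convex hull

Let $x_1,\dots,x_n$ span $\mathbb R^m$, and let $Q=\mathrm{conv}\{0,x_1,\dots,x_n\}$. Throughout this section $I$ ranges over the $m$-element subsets of $\{1,\dots,n\}$, and
$$
\Delta_I=|\det(x_i:\ i\in I)| .
$$
Let $\pi=(\pi_I)$ be any probability distribution on the sets $I$ with $\Delta_I>0$. Its inclusion probabilities $p_j=\sum_{I\ni j}\pi_I$ have sum $m$. Omitting terms of probability zero, define
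$$
L(\pi)=\sum_I\pi_I\log\Delta_I,\qquad
H(\pi)=-\sum_I\pi_I\log\pi_I+\sum_jp_j\log p_j .
$$

**Theorem 3.3.** *For every such distribution $\pi$,*
$$
\log\big[m!\,\mathrm{vol}(Q)\big]\ \ge\ L(\pi)+\tfrac34\,H(\pi). \tag{3.4}
$$

Let
$$
\gamma(y)=\min\Big\{\sum_ja_j:\ a_j\ge0,\ \sum_ja_jx_j=y\Big\}
$$
be the gauge of $Q$, with $\gamma(y)=+\infty$ when $y$ has no such representation, and put $u=e^{-\gamma}$. Since $\{\gamma\le t\}=tQ$,
$$
\int_{\mathbb R^m} u=\int_0^\infty e^{-t}\,\mathrm{vol}(tQ)\,\mathrm dt=m!\,\mathrm{vol}(Q). \tag{3.5}
$$

We need two lemmas, which are proved in the Appendix. For $r=2$, the first is an estimate from Barthe (1998, Section 2.2).

**Lemma 3.1.** *Suppose that all $p_j$ are positive. For $r>0$ and $\theta\in[0,\infty)^n$,*
$$
\sum_I\Delta_I^{\,r}\prod_{i\in I}p_i\theta_i\ \ge\ e^{H(\pi)+rL(\pi)}\prod_j\theta_j^{p_j}.
$$

**Lemma 3.2.** *For $w\in[0,\infty)^n$,*
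$$
(u*u)\Big(\sum_jw_jx_j\Big)\ \ge\ e^{-\sum_jw_j}\sum_I\Delta_I\prod_{i\in I}w_i .
$$

***Proof of Theorem 3.3.*** Write $L$ and $H$ for $L(\pi)$ and $H(\pi)$. Removing the vectors with $p_j=0$ leaves $L$ and $H$ unchanged and can only shrink $Q$. We may therefore assume that all $p_j$ are positive. The $x_j$ are then nonzero and still span $\mathbb R^m$.

Let $f(\theta)=\theta e^{-\theta}$ for $\theta\ge0$ and $f(\theta)=0$ for $\theta<0$, so that $\int f=1$. For $\theta\in[0,\infty)^n$, apply Lemma 3.2 with $w_j=p_j\theta_j$, and then Lemma 3.1 with $r=1$. This gives
$$
(u*u)\Big(\sum_jp_j\theta_jx_j\Big)\ \ge\ e^{-\sum_jp_j\theta_j}\;e^{H+L}\prod_j\theta_j^{p_j}
\ =\ e^{H+L}\prod_jf(\theta_j)^{p_j}.
$$
The inequality between the first and last terms also holds when some $\theta_j$ is negative, because the last term is then zero.

By the Binet–Cauchy formula and Lemma 3.1 with $r=2$,
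$$
\det\Big(\sum_jp_j\theta_j\,x_jx_j^\top\Big)=\sum_I\Delta_I^2\prod_{i\in I}p_i\theta_i\ \ge\ e^{H+2L}\prod_j\theta_j^{p_j}
$$
for all $\theta\in(0,\infty)^n$. Theorem 2.1 therefore applies with $h=e^{-H-L}\,u*u$ and $D=e^{H+2L}$. Together with (3.5), it yields
$$
\big[m!\,\mathrm{vol}(Q)\big]^2=\int u*u\ \ge\ e^{H+L}\,e^{H/2+L}=e^{2L+3H/2},
$$
which is (3.4). $\square$

**Remark 3.1.** The classical argument takes $h=u$ and $f(\theta)=e^{-\theta}\mathbf 1_{\theta\ge0}$ in Theorem 2.1, and gives (3.4) with $1/2$ in place of $3/4$. The gain reflects a familiar property of two independent standard exponential variables: given their sum, each is uniformly distributed. Of the $2m$ variables of integration in $\int u*u$, half are thus handled by the exact formula for the volume of a zonotope, where $H$ has weight $1$. The other half are handled by Theorem 2.1, where it has weight $1/2$. Neither step loses anything for a simplex.

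***Proof of Theorem 3.2.*** Finitely supported measures are weakly dense among probability measures on $P$, and the left side of (3.2) is weakly continuous in the law of $Y_1$. We may thus assume that $Y_1$ takes the values $x_1,\dots,x_n$ with positive probabilities $b_1/m,\dots,b_n/m$. We may also assume that these vectors span $\mathbb R^m$, since otherwise the left side is zero. Put
$$
Z=\sum_I\Delta_I^{4/3}\prod_{i\in I}b_i=\frac{m^m}{m!}\;\mathsf E\,|\det(Y_1,\dots,Y_m)|^{4/3},
\qquad
\pi_I=\frac1Z\,\Delta_I^{4/3}\prod_{i\in I}b_i .
$$
Whenever $\pi_I>0$, we have $\log Z=\frac43\log\Delta_I+\sum_{i\in I}\log b_i-\log\pi_I$. Averaging with respect to $\pi$ gives
$$
\log Z=\tfrac43L(\pi)+H(\pi)-\sum_jp_j\log\frac{p_j}{b_j}.
$$
The last sum is nonnegative, because $\sum_jp_j=\sum_jb_j=m$. Theorem 3.3 now gives $Z\le[m!\,\mathrm{vol}(Q)]^{4/3}$. Since $Q\subset P$, (3.2) follows. $\square$

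### 3.3. Smaller exponents and Oja depth

Take $k=d$ and $\mathrm{vol}(K)>0$. The ratio $\phi_{d,\delta}(\mu)/\mathrm{vol}(K)^\delta$ is continuous and nonincreasing in $\delta>0$. Let $\delta_*$ be the infimum of the exponents for which (3.1) holds for all $d$, $K$ and $\mu$. Theorem 3.1 and Example 1 below give
$$
1\le\delta_*\le 4/3,
$$
and the admissible exponents form the interval $[\delta_*,\infty)$.

**Example 1.** Let $K$ be the product of two $(r-1)$-dimensional simplices, so that $d=2r-2$, and let $\mu$ be uniform on its $r^2$ vertices. These vertices correspond to the edges of the complete bipartite graph $K_{r,r}$.

A set of $2r-1$ vertices is affinely independent exactly when it corresponds to a spanning tree, and it then spans a simplex of volume $\mathrm{vol}(K)/\binom{2r-2}{r-1}$; see De Loera, Rambau and Santos (2010, Section 6.2). There are $r^{2r-2}$ spanning trees, so the random simplex is nondegenerate with probability $(2r-1)!\,r^{-2r}$. Hence
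$$
\frac{\phi_{d,\delta}(\mu)}{c_d\,\mathrm{vol}(K)^\delta}
=\frac{(2r-1)^{2r-1}}{r^{2r}}\binom{2r-2}{r-1}^{-\delta}
\ \ge\ \frac{4^{(1-\delta)r}}{2er}. \tag{3.6}
$$
For each $\delta<1$ this tends to infinity exponentially fast. The ratio on the left is unchanged if we pass to a pyramid over $K$ and give mass $1/(d+2)$ to the apex. Thus (3.1) fails in all sufficiently large dimensions.

For $\delta=1$ the ratio is asymptotic to $2\sqrt\pi/(e\sqrt r)$. At this exponent, therefore, bodies far from a simplex come within a factor of order $\sqrt d$ of the bound.

**Example 2.** Let $P\subset\mathbb R^m$ be symmetric about the origin. Taking $f(\theta)=e^{-|\theta|}$ in the classical argument of Remark 3.1 gives, for $\delta=2$,
$$
\mathsf E\,|\det(Y_1,\dots,Y_m)|^{\delta}\le\frac{m!}{m^m}\,\big[2^{-m}\,m!\,\mathrm{vol}(P)\big]^{\delta}. \tag{3.7}
$$
Equality holds for equal weights on the vertices of a cross-polytope. In contrast with Theorem 3.2, this inequality fails in high dimension for every $\delta<2$.

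To see this, let $x_1,\dots,x_m$ be the standard basis, put $x_0=-\sum_{j\ge1} x_j$, and let $P=\mathrm{conv}\{\pm x_0,\dots,\pm x_m\}$. Then $P$ is the image of the cross-polytope of $\mathbb R^{m+1}$ under a linear map whose kernel is spanned by $(1,\dots,1)$. It is therefore covered by the simplices $\mathrm{conv}\{\varepsilon_0x_0,\dots,\varepsilon_mx_m\}$ with $\varepsilon_j=\pm1$ and $\sum_j\varepsilon_j>0$. Such a simplex has volume $\sum_j\varepsilon_j/m!$. With independent uniform signs, we obtain
$$
2^{-m}\,m!\,\mathrm{vol}(P)\le\mathsf E\,|\varepsilon_0+\dots+\varepsilon_m|\le\sqrt{m+1}.
$$
If the $Y_i$ are uniform on the $\pm x_j$, the left side of (3.7) equals
$$
\frac{(m+1)!}{(m+1)^m}\ \ge\ \frac{m!}{m^m}\cdot\frac{m+1}{e}.
$$
Hence (3.7) fails as soon as $(m+1)^{1-\delta/2}>e$.

We now turn to $\delta=1$. Let $A\subset\mathbb R^d$ be a set of $n$ points whose convex hull $K$ has positive volume. Its Oja depth is
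$$
\mathrm{Oja}(A)=\min_{q\in\mathbb R^d}\ \frac1{\mathrm{vol}(K)}\sum_{J\subset A,\ |J|=d}\mathrm{vol}\big(\mathrm{conv}(\{q\}\cup J)\big).
$$
Chen et al. (2013) conjectured that $\mathrm{Oja}(A)\le[n/(d+1)]^d$.

**Theorem 3.4.** *The Oja depth conjecture holds in all dimensions if and only if $\delta_*=1$.*

The proof is in the Appendix.

**Remark 3.2.** Theorem 3.1 and Jensen's inequality give $\phi_{d,1}(\mu)\le c_d^{3/4}\,\mathrm{vol}(K)$. Since $e^{-3/4}<1/2$, this is exponentially smaller than (2.3) for large $d$. Averaging over $q\in A$ then gives $\mathrm{Oja}(A)\le e^{d/4}[n/(d+1)]^d$. These bounds do not reach the conjectured constant.

## 4. Applications to maximum diversity and optimal design

### 4.1. Generalised variances and minimum-volume ellipsoids

Because Theorem 3.1 holds below $\delta=2$, it gives more at $\delta=2$ than the bound (3.1) itself. Let $s_k(K)$ be the largest volume of a $k$-simplex contained in $K$, so that $s_k(K)\le v_k(K)$.

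**Corollary 4.1.** *For every probability measure $\mu$ on $K$ and every $1\le k\le d$,*
$$
\mathcal E_k(V_\mu)\le\frac{(k!)^2}{(k+1)^{k+1}}\;v_k(K)^{4/3}\,s_k(K)^{2/3},
$$
*with equality when $K$ is a $k$-simplex and $\mu$ is uniform on its vertices.*

*Proof.* We have $\phi_{k,2}(\mu)\le s_k(K)^{2/3}\phi_{k,4/3}(\mu)$. Now use (2.1) and (3.1). $\square$

Suppose that $K$ has nonempty interior, and let $T$ be a simplex of largest volume in the minimum-volume ellipsoid containing $K$. Barthe's theorem on the outer volume ratio states that $\mathrm{vol}(K)\ge\mathrm{vol}(T)$. Since $s_d(K)\le\mathrm{vol}(T)$, the following inequality is stronger.

**Corollary 4.2.** *For every convex body $K\subset\mathbb R^d$,*
$$
\mathrm{vol}(K)\ \ge\ \mathrm{vol}(T)\left[\frac{\mathrm{vol}(T)}{s_d(K)}\right]^{1/2}.
$$

*Proof.* Let $\mu^*$ maximise $\det V_\mu$ among probability measures on $K$, and let $a$ be its mean. The minimum-volume ellipsoid containing $K$ is
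$$
\{x:\ (x-a)^\top V_{\mu^*}^{-1}(x-a)\le d\};
$$
see Titterington (1975). The largest simplices in the unit ball are regular and have squared volume $(d+1)^{d+1}/[d^d(d!)^2]$. Therefore
$$
\mathrm{vol}(T)^2=\frac{(d+1)^{d+1}}{(d!)^2}\,\det V_{\mu^*}.
$$
By Corollary 4.1 with $k=d$, this is at most $\mathrm{vol}(K)^{4/3}s_d(K)^{2/3}$. $\square$

### 4.2. Saturated designs

Consider a linear regression model with $m$ parameters, whose regression vectors form a compact set $\mathscr F$ spanning $\mathbb R^m$. A design is a probability measure $\xi$ on $\mathscr F$, with information matrix $M(\xi)=\int xx^\top\xi(\mathrm dx)$. Let $\xi^*$ be $D$-optimal among all designs, and let $\xi_m$ be $D$-optimal among designs with $m$ equally weighted points. Put
$$
\rho=\frac{m!\,\mathrm{vol}\big(\mathrm{conv}(\{0\}\cup\mathscr F)\big)}{[m^m\det M(\xi^*)]^{1/2}} .
$$
This ratio does not depend on the choice of linear parametrisation.

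**Corollary 4.3.** *The $D$-efficiency of the best saturated design satisfies*
$$
\left[\frac{\det M(\xi_m)}{\det M(\xi^*)}\right]^{1/m}\ge\rho^{-4/m}.
$$

*Proof.* Let $B$ be the denominator of $\rho$, and let $\Delta$ be the largest absolute determinant of $m$ vectors of $\mathscr F$. The efficiency equals $(\Delta/B)^{2/m}$. For $Y_1,\dots,Y_m$ i.i.d. with law $\xi^*$, the Binet–Cauchy formula and Theorem 3.2 give
$$
B^2=\frac{m^m}{m!}\,\mathsf E\{{\det}^2(Y_1,\dots,Y_m)\}\le\Delta^{2/3}(\rho B)^{4/3}.
$$
Hence $\Delta/B\ge\rho^{-2}$. $\square$

The usual guarantee is $(m!)^{1/m}/m$, which tends to $1/e$. Corollary 4.3 improves on it whenever $\rho<(m^m/m!)^{1/4}$. It also shows that the efficiency tends to one along any sequence of models with $\log\rho=o(m)$.

## Appendix

**Proof of Lemma 3.1.** Keep only the terms with $\pi_I>0$, and apply the arithmetic–geometric mean inequality with weights $\pi_I$:
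$$
\sum_I\Delta_I^{\,r}\prod_{i\in I}p_i\theta_i
\ \ge\ \prod_{I:\,\pi_I>0}\Big(\frac{\Delta_I^{\,r}}{\pi_I}\prod_{i\in I}p_i\theta_i\Big)^{\pi_I}.
$$
On the right, the factor $p_j\theta_j$ has total exponent $\sum_{I\ni j}\pi_I=p_j$. The right side therefore equals
$$
\exp\Big\{rL(\pi)-\sum_I\pi_I\log\pi_I+\sum_jp_j\log p_j\Big\}\prod_j\theta_j^{p_j},
$$
as required. $\square$

**Proof of Lemma 3.2.** Put $s=\sum_jw_jx_j$ and consider the zonotope
$$
\mathscr Z=\Big\{\sum_ja_jx_j:\ 0\le a_j\le w_j\Big\}.
$$
Its volume is $\sum_I\Delta_I\prod_{i\in I}w_i$; see Shephard (1974).

Let $y=\sum_ja_jx_j$ with $0\le a_j\le w_j$. Then $s-y=\sum_j(w_j-a_j)x_j$, and both representations have nonnegative coefficients. Hence
$$
\gamma(y)+\gamma(s-y)\le\sum_ja_j+\sum_j(w_j-a_j)=\sum_jw_j .
$$
It follows that
$$
(u*u)(s)\ge\int_{\mathscr Z}e^{-\gamma(y)-\gamma(s-y)}\,\mathrm dy\ge e^{-\sum_jw_j}\,\mathrm{vol}(\mathscr Z).\qquad\square
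$$

**Proof of Theorem 3.4.** Let $A=\{a_1,\dots,a_n\}\subset\mathbb R^d$ have a convex hull $K$ of positive volume. Put $m=d+1$, $x_j=(1,a_j)$ and $b=m/n$. For $y\in\mathbb R^m$, define
$$
g=b^m\sum_{|I|=m}\Delta_I,\qquad
G(y)=b^{d}\sum_{|J|=d}\big|\det\big(y,(x_j)_{j\in J}\big)\big|,
$$
and let
$$
W=m!\,\mathrm{vol}\big(\mathrm{conv}\{0,x_1,\dots,x_n\}\big)=d!\,\mathrm{vol}(K).
$$
In this notation:

- inequality (3.1), with $k=d$, $\delta=1$ and $\mu$ uniform on $A$, reads $g\le W$;
- the Oja depth conjecture for $A$ says that $G(y)\le W$ for some $y$ with first coordinate $y_1=1$.

($i$) Suppose that $\delta_*=1$. Since $b\sum_jG(x_j)=mg$, the mean of the $G(x_j)$ is $g$, which is at most $W$. The conjecture follows.

($ii$) Suppose that the conjecture holds in every dimension. Place a copy of $x_1,\dots,x_n$ in each summand of $(\mathbb R^m)^N$. The resulting $Nn$ vectors lie in the hyperplane
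$$
\mathscr H=\Big\{(y^{(1)},\dots,y^{(N)}):\ \sum_iy^{(i)}_1=1\Big\}.
$$
After a linear change of coordinates of determinant one, they arise as above from a set of $Nn$ points in $\mathbb R^{Nm-1}$, with the same value of $b$. Write $G_N$ and $W_N$ for the corresponding quantities.

The gauge of the new configuration is the sum of the $N$ individual gauges, so (3.5) gives $W_N=W^N$. A linearly independent set of $Nm-1$ of the new vectors has $m-1$ vectors in one summand and $m$ in each of the others. The determinants therefore factorise, and
$$
G_N(y^{(1)},\dots,y^{(N)})=g^{N-1}\sum_iG(y^{(i)}).
$$
Since the $x_j$ span $\mathbb R^m$, the function $G$ is a norm. Thus $G(y)\ge\kappa|y_1|$ for some $\kappa>0$, and $G_N\ge\kappa g^{N-1}$ on $\mathscr H$.

The conjecture now gives $\kappa g^{N-1}\le W^N$ for every $N$. Taking $N$-th roots and letting $N\to\infty$, we obtain $g\le W$. Uniform measures on finite, affinely spanning subsets of a convex body are weakly dense among the probability measures on that body. Hence (3.1) holds for $k=d$ and $\delta=1$, and Example 1 gives $\delta_*=1$. $\square$
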